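\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-associated sets on Mukai varieties]{Which self-associated sets of points are linear sections of Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrakiev proved that a general self-associated set of points in $\PP^5$ or $\PP^6$ is a linear section of the spinor tenfold or of $G(2,6)$. We replace ``general'' by necessary and sufficient conditions, and do the same for the symplectic Grassmannian $G_\omega(3,6)$ in $\PP^7$. For an arithmetically Gorenstein set the conditions are: property $N_2$ in $\PP^5$; a unique cubic singular along the set, with ordinary nodes there, in $\PP^6$; property $N_3$ and a cubic singular along the set in $\PP^7$. We also find the equation of the divisor of linear sections in $\PP^7$: it is a quintic in the Pl\"ucker coordinates whose sixth power is an explicit determinant. As a consequence, Mukai's theorems in genus $7$ and $9$ extend to all reduced schemes with the same Betti numbers that are not cones.
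\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a complex vector space of dimension $n+1$. A set $\Gamma$ of $2n+2$ distinct points spanning $\PP^n=\PP(L)$ is {\it self-associated} (s.a.) if its points can be represented by vectors $p_i\in L$ with
\begin{equation}\label{eq_sa}
p_1^2+\dots+p_{2n+2}^2=0\quad\text{in }\Sym^2L.
\end{equation}
Such sets were studied by Castelnuovo and Coble; modern accounts are \cite{DO} and \cite{EP}. By \cite{EP}, a s.a.\ set is arithmetically Gorenstein (AG) exactly when \eqref{eq_sa} is the only linear relation among the $p_i^2$, and every AG set of $2n+2$ points spanning $\PP^n$ is s.a. The basic examples are the transversal hyperplane sections of canonical curves of genus $n+2$.

For $n=5,6,7$ let $X\subset\PP(V)$ be the following homogeneous variety under the group $G$:
$$
\begin{array}{c|c|c|c}
n & X\subset \PP(V) & G & m=\dim X\\ \hline
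5 & LG_+(5,10)\subset\PP^{15} & Spin(10) & 10\\
6 & G(2,6)\subset\PP^{14} & SL(6) & 8\\
7 & G_\omega(3,6)\subset\PP^{13} & Sp(6) & 6
\end{array}
$$
Mukai (\cite{Mu7}, \cite{Mu8}, \cite{Mu9}) proved that a smooth curve of genus $7$, $8$ or $9$ is a linear section of $X$ if and only if it has no $g^1_4$, $g^2_7$ or $g^1_5$, respectively. The analogue for points has been known in generic form.

\begin{theorem}[Petrakiev \cite{Pe}]\label{thm_pet}
For $n=5,6$, a general s.a.\ set in $\PP^n$ is a linear section of $X$.
\end{theorem}

The case $n=5$ had been conjectured in \cite{EP}. Petrakiev showed that the section is unique up to $G$ for $n=5$. He expected the same for a general section when $n=6$ and $n=7$; in the latter case the sections then fill a divisor in the moduli space of s.a.\ sets. Both statements were recently proved by R\'ios Ortiz \cite{RO}, who also described the canonical curves through a general hyperplane section in every higher genus. Stevens \cite{St} had shown that the cone over a general s.a.\ set in $\PP^n$ is smoothable exactly for $n\le6$ and $n=8$. The problem of finding the linear section numerically is studied in \cite{BK}.

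These results do not decide whether a given set is a linear section. Our main theorem does. Linear sections of $X$ are AG, so we lose nothing by considering only AG sets.

\begin{theorem}\label{thm_main}
Let $\Gamma\subset\PP^n$ be any AG s.a.\ set of points.
\begin{enumerate}
\item[(a)] For $n=5$, $\Gamma$ is a linear section of $LG_+(5,10)$ if and only if it satisfies $N_2$.
\item[(b)] For $n=6$, $\Gamma$ is a linear section of $G(2,6)$ if and only if exactly one cubic hypersurface is singular at all points of $\Gamma$, and this cubic has an ordinary node at each of them.
\item[(c)] For $n=7$, $\Gamma$ is a linear section of $G_\omega(3,6)$ if and only if it satisfies $N_3$ and some cubic hypersurface is singular at all points of $\Gamma$.
\end{enumerate}
\end{theorem}

Here $N_r$ means that the ideal is generated by quadrics and that the first $r$ steps of its minimal resolution are linear. In each case the section is unique up to $G$ (Theorem \ref{thm_unique}).

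Part (c) rests on an equation for the divisor of Petrakiev and R\'ios Ortiz. We show that a s.a.\ set in $\PP^7$ is a limit of linear sections if and only if some cubic is singular along it. The $120\times120$ determinant expressing this condition is the sixth power of a quintic in the Pl\"ucker coordinates (Theorem \ref{thm_div}). Parts (a) and (c) also give a form of Mukai's theorems which allows arbitrary singularities and any number of components.

\begin{cor}\label{cor_high}
Let $X$ be $LG_+(5,10)$ or $G_\omega(3,6)$. Let $Z\subset\PP^N$ be a reduced scheme of positive dimension whose homogeneous coordinate ring has the same graded Betti numbers as that of $X$. If $Z$ is not a cone, then it is a linear section of $X$.
\end{cor}

Section \ref{ss_unique} follows the known method of controlling extensions by deformations of negative weight (\cite{Wa}, \cite{St}, \cite{RO}); we need it for every section, not only the general one. The main new step is to show that certain limits of linear sections are again linear sections. For $n=5,7$ we recover the group $G$ from the product on the syzygies, using a theorem of Kempf. For $n=6$ we combine semistable reduction with a theorem of Lov\'asz on families of lines.

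\subsubsection*{Notation and conventions.}
We work over $\CC$, and $\PP(L)$ is the space of lines in $L$. Write $S=\Sym L^*$, $I\subset S$ for the ideal of $\Gamma$, and $R=S/I$. For an AG s.a.\ set, $R$ has $h$-vector $(1,n,n,1)$ and $\omega_R=R(2)$. The variety $X$ is AG of codimension $n$, with the same $h$-vector, and $K_X=\mc O_X(2-m)$. Its ideal is $I_X$, its affine cone is $\hat X$, and $\hat T_x\subset V$ is the tangent space to $\hat X$ at $x\ne0$. The Betti numbers of $X$ are listed in the Appendix.

A {\it lifting} of $\Gamma$ is an injective linear map $\varphi:L\to V$ with $\varphi^{-1}(X)=\Gamma$ as schemes; $\Gamma$ is a {\it linear section} if it has a lifting. Then $I=\varphi^*I_X$, and the minimal resolution of $X$ pulls back to that of $\Gamma$.

Let $M\subset L^{2n+2}$ be the set of tuples $P=(p_i)$ that span $L$ and satisfy \eqref{eq_sa}. It is a principal $GL(L)$-bundle over the variety of maximal isotropic subspaces of $\CC^{2n+2}$. So $M$ is smooth and has two components $M_\pm$, which are exchanged by changing the sign of one $p_i$.

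\section{Liftings and their limits}

\subsection{Uniqueness}\label{ss_unique}

Let $\Gamma$ be an AG s.a.\ set. Graded local duality identifies the dual of $\Hom_S(I,R)_{-1}$ with $H^1_{\g m}(I/I^2)_3$, which is the cokernel of
\begin{equation}\label{eq_conormal}
I_3\longrightarrow H^0(\Gamma,N^*_\Gamma(3)).
\end{equation}
The kernel of \eqref{eq_conormal} is the space of cubics singular along $\Gamma$. Call its dimension $c(\Gamma)$. Counting dimensions gives
\begin{equation}\label{eq_count}
c(\Gamma)=\binom{n+3}{3}-2(n+1)^2+\dim\Hom_S(I,R)_{-1}.
\end{equation}

Assume now that $\Gamma$ satisfies $N_2$. An {\it extension} of $\Gamma$ to a vector space $L'\supset L$ is a homogeneous ideal $I'\subset\Sym L'^*$ such that $I'|_L=I$ and a basis of the annihilator of $L$ is a regular sequence modulo $I'$. Every $f\in I_2$ has a unique lift $f'\in I'_2$, these lifts generate $I'$, and syzygies lift as well. Differentiation defines a linear map
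$$\kappa':L'\to\Hom_S(I,R)_{-1},\qquad \kappa'(v)(f)=(\partial_vf')|_L .$$
Its restriction to $L$ does not depend on the extension.

\begin{lemma}\label{lem_ext}
Let $I',I''$ be two extensions to $L'$, and let $v\in L'$. If $\kappa'(v)=\kappa''(v)$, then $f'(v)=f''(v)$ for all $f\in I_2$. In particular, $\kappa'=\kappa''$ implies $I'=I''$, and $\kappa'(v)=0$ implies $f'(v)=0$ for all $f\in I_2$.
\end{lemma}

\begin{proof}
Let $f_j$ be a basis of $I_2$. Lift a linear syzygy $\sum\ell_jf_j=0$ to $\sum\ell'_jf'_j=0$ and evaluate at $x+sv$, with $x\in L$. The coefficients of $s$ and $s^2$ give
$$\sum\ell'_j(v)f_j+\sum\ell_j\,\kappa'(v)(f_j)=0,\qquad \sum\ell'_j(v)\,\kappa'(v)(f_j)+\sum f'_j(v)\ell_j=0.$$
The first equation determines the numbers $\ell'_j(v)$ from $\kappa'(v)$. By the second, the numbers $c_j=f'_j(v)-f''_j(v)$ satisfy $\sum c_j\ell_j=0$. By $N_2$ the same relation holds for every syzygy. For the Koszul syzygies it reads $c_if_j=c_jf_i$, so all $c_j$ vanish.

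The last assertion is Euler's formula if $v\in L$. If $v\notin L$, compare $I'$ with a cone over $\Gamma$ whose vertex contains $v$.
\end{proof}

A lifting identifies $L$ with a subspace of $V$, and makes $I_X$ an extension of $\Gamma$.

\begin{prop}\label{prop_kappa}
For every lifting, the map $\kappa:V\to\Hom_S(I,R)_{-1}$ is an isomorphism. Hence a linear section has $c(\Gamma)=0,1,6$ for $n=5,6,7$, respectively.
\end{prop}

\begin{proof}
Suppose that $\kappa(v)=0$ with $v\neq0$. Then $v\in\hat X$ by Lemma \ref{lem_ext}, and $L\subset\hat T_v$. The quadrics of $I_X$ that are singular at $v$ form a subspace of codimension $n$ in a space of dimension $\binom n2>n$. They vanish on $\hat T_v$, hence on $L$. This is impossible, because $(I_X)_2\to I_2$ is bijective. So $\kappa$ is injective.

Let $N$ be the normal bundle of $X$, so that $N^*_\Gamma=N^*|_\Gamma$. Tensor the Koszul resolution of $\mc O_\Gamma$ on $X$ with $N^*(3)$. Its $j$-th term is a sum of $\binom mj$ copies of $N^*(3-j)$. By Lemma \ref{lem_coh}(a) and (b), the cokernel of \eqref{eq_conormal} has dimension at most $h^m(N^*(3-m))$. This is at most $\dim V$ by Lemma \ref{lem_coh}(c). So $\kappa$ is bijective, and \eqref{eq_count} gives $c(\Gamma)$.
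\end{proof}

\begin{theorem}\label{thm_unique}
Let $\varphi$ be a lifting of $\Gamma$. Every extension $I'$ of $\Gamma$ equals $\varphi'^*I_X$ for a unique linear map $\varphi':L'\to V$ extending $\varphi$. Every other lifting of $\Gamma$ equals $g\varphi$ for a unique $g$ in the subgroup $\CC^*\cdot G$ of $GL(V)$.
\end{theorem}

\begin{proof}
Let $\varphi'$ be any linear map extending $\varphi$. The ideal $\varphi'^*I_X$ restricts to $I$, so it has codimension $n$. Therefore it is Cohen--Macaulay, and it is an extension of $\Gamma$. Its associated map is $\kappa\varphi'$. By Lemma \ref{lem_ext}, $\varphi'^*I_X=I'$ if and only if $\varphi'=\kappa^{-1}\kappa'$, and this map does extend $\varphi$.

Apply this to the extension $I_X$ given by a second lifting. Now $\kappa'$ is also bijective, so $\varphi'$ is a linear automorphism of $\hat X$. These automorphisms form the group $\CC^*\cdot G$.
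\end{proof}

For $n=5$ the last assertion is in \cite{Pe}. For $n=6,7$ it is in \cite{RO}, at least for general $\Gamma$.

\subsection{Limits}\label{ss_limits}

Put $O=\CC[[t]]$ and $K=\CC((t))$. We shall freely replace $t$ by one of its roots. Call a s.a.\ set $\Gamma_0$ a {\it limit of linear sections} if it is represented by a point of $M$ in the closure of the set of linear sections. In that case there is a family $(p_i)\in M(O)$ with special fiber $\Gamma_0$, whose generic fiber has a lifting
$$\varphi:L\otimes K\to V\otimes K .$$
We may multiply $\varphi$ by elements of $K^*$ and $G(K)$. If $\varphi$ is defined over $O$, we write $\varphi_0$ for its reduction modulo $t$.

\begin{prop}\label{prop_limit}
Let $n=2r+1$ be $5$ or $7$, and let $\Gamma_0$ be an AG set that satisfies $N_r$. If $\Gamma_0$ is a limit of linear sections, then it is a linear section.
\end{prop}

The equivariant minimal resolution $E_\bullet$ of $X$ has terms $E_i=B_i\otimes\Sym V^*(-a_i)$. Here the $B_i$ are $G$-modules, $a_0<a_1<\dots<a_n$, and $a_{r+1}=a_r+2$. Write $\partial_i(v):B_i\to B_{i-1}$ for the differential at $v\in V$.

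For $f\in B_1=(I_X)_2$, choose a graded homotopy for multiplication by $f$ on $E_\bullet$. Its component $E_r\to E_{r+1}$ is a constant matrix. This matrix does not depend on the choice, since two homotopies differ by a map $\partial s-s\partial$, whose entries have no constant terms. We obtain a $G$-invariant tensor
$$\mu:B_1\otimes B_r\to B_{r+1},$$
which is the product in the Tor algebra. Let $\mc G=SL(B_1)\times SL(B_r)\times SL(B_{r+1})$.

\begin{lemma}\label{lem_mu}
The $\mc G$-orbit of $\mu$ is closed. The identity component of its stabilizer $\mc G_\mu$ is the image of $G$.
\end{lemma}

\begin{proof}
Near a point $x\in\hat X\setminus0$, the complex $E_\bullet$ is homotopy equivalent to a Koszul complex. So $(B_\bullet,\partial(x))$ has homology $\wedge^\bullet N^*_x$, and the homotopy for $f$ acts on it as the wedge product with $df(x)$. Hence $\mu\ne0$.

The modules $B_1,B_r,B_{r+1}$ are irreducible by Lemma \ref{lem_rep}(b). Thus $\mc G_\mu$ lies in no proper parabolic subgroup of $\mc G$. By Kempf's theorem \cite[\S3]{Ke}, a vector with this property in a representation of a semisimple group has a closed orbit.

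Let $\g h$ be the Lie algebra of $\mc G_\mu$, and $\g g\subset\g h$ that of $G$. The image of $\g h$ in each of the three factors acts irreducibly, so it is semisimple. It is even simple, because a tensor product of two $\g g$-modules of dimension $>1$ is reducible. So $\g h$ is semisimple, and exactly one of its simple ideals acts nontrivially on each of the three spaces.

Since $\mu$ is nonzero and invariant, its contractions map onto $B_1^*$, $B_r^*$ and $B_{r+1}$. Therefore no nonzero element of $\g h$ acts on only one of the spaces. Each simple ideal thus acts on at least two of the three, so $\g h$ is simple. Lemma \ref{lem_rep}(c) gives $\g h=\g g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_limit}]
Choose a family as above. Both fibers have the same Hilbert function, so the coordinate ring of the family is flat over $O$ and reduces to that of $\Gamma_0$. By $N_r$ and Gorenstein duality, $\Gamma_0$ has the same Betti numbers as $X$. Its minimal resolution lifts to a resolution $E'_\bullet$ of the family, with $E'_i=B'_i\otimes S(-a_i)$, where $B'_i$ is a free $O$-module. Choose isomorphisms $B'_i\cong B_i\otimes O$.

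Over $K$, the complexes $\varphi^*E_\bullet$ and $E'_\bullet$ are minimal resolutions of the same ring. Hence there are $\alpha_i\in GL(B_i\otimes K)$, with $\alpha_0=1$, such that the differentials of $E'_\bullet$ are
\begin{equation}\label{eq_alpha}
\partial'_i(x)=\alpha_{i-1}\,\partial_i(\varphi x)\,\alpha_i^{-1}.
\end{equation}

\smallskip
{\it Step 1. After rescaling $\varphi$, every $\det\alpha_i$ is a unit of $O$.}
Let $H\subset L$ be a hyperplane missing $\Gamma_0$. The maps $\psi\in\Hom(H,V)$ with $\psi^{-1}(\hat X)\ne\{0\}$ form an irreducible hypersurface. Its equation is the Chow form $Ch$ of $X$. If $Ch(\psi)\neq0$, then $\psi^*E_\bullet$ resolves an Artinian ring with Hilbert function $(1,n,n,1)$, so it is exact in each degree $j\ge4$. The determinant of this exact complex of vector spaces with respect to fixed bases (\cite[Appendix A]{GKZ}) is an invertible regular function on $\{Ch\neq0\}$. So it is a constant times a power of $Ch$.

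Rescale $\varphi$ so that $Ch(\varphi|_H)$ is a unit. Then the determinant of $\varphi^*E_\bullet|_H$ in each degree $j\ge4$ is a unit. The same holds for $E'_\bullet|_H$, which is exact modulo $t$ in these degrees. Comparing the two determinants by \eqref{eq_alpha} gives
$$\sum_{i=1}^n(-1)^i\ord(\det\alpha_i)\,\dim\Sym^{j-a_i}H^*=0\qquad(j\ge4).$$
Since $\dim H=n$, the polynomial $\sum_{i=1}^n(-1)^i\ord(\det\alpha_i)z^{a_i}$ is divisible by $(1-z)^n$. It has at most $n$ terms, so it is zero by the Vandermonde determinant.

\smallskip
{\it Step 2. We may assume that $\alpha_1$, $\alpha_r$ and $\alpha_{r+1}$ are identity maps.}
By Step 1, after changing the bases of the $B'_i$ we have $\alpha=(\alpha_1,\alpha_r,\alpha_{r+1})\in\mc G(K)$. The construction of $\mu$, applied to $E'_\bullet$, gives a tensor $\mu'$ defined over $O$, and $\mu'=\alpha\cdot\mu$. The orbit of $\mu$ is closed, so $\mu'$ is an $O$-point of this orbit. By Hensel's lemma it lifts to $\mc G(O)$.

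After another change of bases we thus have $\alpha\in\mc G_\mu(K)$. After a further constant change of bases, $\alpha$ lies in the identity component. By Lemma \ref{lem_mu}, it is then the image of some $\gamma\in G(K)$, possibly after extending $K$. Replace $\varphi$ by $\gamma\varphi$. Since $E_\bullet$ is equivariant, this replaces $\alpha_i$ by $\alpha_i\gamma^{-1}$.

\smallskip
{\it Step 3. Conclusion.}
Now $\partial_{r+1}(\varphi x)=\partial'_{r+1}(x)$ has coefficients in $O$. If $\varphi$ had a pole, $\partial_{r+1}$ would vanish on the image of its leading coefficient, contrary to Lemma \ref{lem_rep}(a). So $\varphi$ is defined over $O$. As $\alpha_1=1$, the quadrics $\varphi^*f$ with $f\in B_1$ generate the ideal of the family. Hence $\varphi_0^*I_X$ is the ideal of $\Gamma_0$. Finally, $\varphi_0$ is injective because $\Gamma_0$ is not a cone.
\end{proof}

\section{The criteria in dimensions $5$, $6$ and $7$}

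\subsection{The case $\PP^5$}

\begin{proof}[Proof of Theorem \ref{thm_main}(a)]
A linear section has the Betti numbers of $X$, so it satisfies $N_2$. Conversely, by Theorem \ref{thm_pet} the linear sections are dense in both components of $M$. So every s.a.\ set is a limit of linear sections, and Proposition \ref{prop_limit} applies.
\end{proof}

\subsection{The case $\PP^6$}

Here $V=\wedge^2\CC^6$, and $\hat X$ is the singular locus of the Pfaffian cubic $\Pf$. At $x=e_1\wedge e_2$, the Hessian of $\Pf$ is the pullback of the nondegenerate Pl\"ucker form on
$$V/\hat T_x=\wedge^2(\CC^6/\langle e_1,e_2\rangle).$$
So for any linear map $\varphi:L\to V$ and any $p\ne0$ with $\varphi(p)\in\hat X$, the cubic $\Pf\circ\varphi$ is singular at $p$, and:
\begin{itemize}
\item[$(*)$] it has an ordinary node at $p$ if and only if $\varphi(p)\neq0$ and the induced map $L/\CC p\to V/\hat T_{\varphi(p)}$ is bijective.
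\end{itemize}

We use the following theorem of Lov\'asz \cite{Lo}. Consider a finite family of $2$-dimensional subspaces of a vector space. The largest number of its members whose sum is direct equals the minimum of
$$\dim U+\sum_k\Big\lfloor\tfrac12\dim\big((U+A_k)/U\big)\Big\rfloor .$$
The minimum is taken over all subspaces $U$ and all partitions of the family into classes, and $A_k$ is the span of the $k$-th class.

\begin{lemma}\label{lem_lov}
Let $\psi\in\Hom(L,V)$ be semistable for $SL(6)$, with $\Pf\circ\psi=0$. Suppose that $\psi(L)$ is spanned by nonzero decomposable vectors $w_1,\dots,w_s$. Then there is a splitting $\CC^6=A\oplus A'$ into subspaces of dimension $3$ such that $\psi(L)=\wedge^2A\oplus\wedge^2A'$ and each $w_i$ lies in one of the two summands.
\end{lemma}

\begin{proof}
Expanding $\Pf(\sum z_iw_i)=0$ gives $w_i\wedge w_j\wedge w_k=0$ for all $i,j,k$. So no three of the corresponding $2$-dimensional subspaces have a direct sum, and the minimum in Lov\'asz's theorem is at most $2$. Considering $\dim U=2,1,0$ in turn, we find that one of the following holds:
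\begin{enumerate}
\item[(i)] $\psi(L)\subset U\wedge\CC^6$ with $\dim U=2$;
\item[(ii)] $\psi(L)\subset U\wedge\CC^6+\wedge^2A$ with $U\subset A$ of dimensions $1$ and $4$;
\item[(iii)] $\psi(L)\subset\wedge^2A$ with $\dim A=5$;
\item[(iv)] $\CC^6=A\oplus A'$ with both summands of dimension $3$, and each $w_i$ lies in $\wedge^2A$ or in $\wedge^2A'$.
\end{enumerate}
In cases (i)--(iii), use an adapted basis and the one-parameter subgroups with weights
$$(2,2,-1,-1,-1,-1),\qquad(5,1,1,1,-4,-4),\qquad(1,1,1,1,1,-5),$$
respectively. Only positive weights occur in $\psi(L)$, so $\psi$ is unstable. Hence (iv) holds. A proper subspace of $\wedge^2A$ is contained in $a\wedge A$ for some $a\in A$. So if the $w_i$ failed to span $\wedge^2A$, or likewise $\wedge^2A'$, we would be in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(b)]
If $\varphi$ is a lifting of $\Gamma$, then $c(\Gamma)=1$ by Proposition \ref{prop_kappa}. The section is transversal, so $\Pf\circ\varphi$ has ordinary nodes along $\Gamma$ by $(*)$.

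Conversely, let $\Gamma_0$ satisfy the condition in (b). By Theorem \ref{thm_pet} it is a limit of linear sections. Choose a family $(p_i)$ and a lifting $\varphi$ as in Section \ref{ss_limits}. Since $\Pf\circ\varphi\ne0$, the map $\varphi$ is semistable for $SL(6)$. By semistable reduction \cite[Lemma 5.3]{Mum}, we may assume that $\varphi$ is defined over $O$ and that $\varphi_0$ is semistable. The vectors $w_i=\varphi_0(p_i(0))$ lie in $\hat X$ and span $\varphi_0(L)$.

Suppose that $\Pf\circ\varphi_0=0$. By Lemma \ref{lem_lov}, $\Gamma_0$ is contained in $\Pi\cup\Pi'$, where $\Pi$ and $\Pi'$ are two $3$-planes meeting in a single point. The cubics containing $\Pi\cup\Pi'$ form a space of dimension $84-(20+20-1)=45$. To be singular at a point of $\Pi\cup\Pi'$ imposes at most $3$ conditions on them. Thus $c(\Gamma_0)\ge45-14\cdot3=3$, a contradiction.

So $\Pf\circ\varphi_0$ is a nonzero cubic singular along $\Gamma_0$. By hypothesis it has ordinary nodes there. By $(*)$, the map $\varphi_0$ is injective, and $\PP(\varphi_0L)$ meets $X$ transversally at the $14$ distinct points $[w_i]$. The degrees of the irreducible components of a linear section of $X$ add up to at most $\deg X=14$, by the refined B\'ezout theorem \cite[\S12.3]{Fu}. So there are no other components, and $\varphi_0$ is a lifting of $\Gamma_0$.
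\end{proof}

\begin{remark}
No condition on Betti numbers can replace (b). There are smooth curves of genus $8$ with a $g^2_7$ and no $g^1_4$ \cite{IM}, and they have the Betti numbers of $G(2,6)$ \cite{Sch}. If a transversal hyperplane section of such a curve had a lifting, then by Theorem \ref{thm_unique} the curve would be a linear section of $G(2,6)$. This contradicts \cite{Mu8}.
\end{remark}

\subsection{The case $\PP^7$}

We recall some facts about $X=G_\omega(3,6)$; see \cite{Mu9} and \cite{IR}. The space $V$ has an invariant symplectic form $\langle\ ,\ \rangle$, for which each $\hat T_x$ is Lagrangian. The secant lines of $X$ fill $\PP(V)$. There is an invariant quartic on $V$, which we view as a symmetric $4$-linear form $\Phi$. It can be scaled so that
\begin{equation}\label{eq_quartic}
\Phi(x,x,a,b)=\langle x,a\rangle\langle x,b\rangle\qquad(x\in\hat X,\ a,b\in V).
\end{equation}
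Indeed, let $x$ be a highest weight vector and let $a,b$ be weight vectors. Both sides vanish unless $a$ and $b$ have lowest weight, so the two sides are proportional. The left side is not identically zero, since otherwise the quartic would vanish on all secant lines. Differentiating \eqref{eq_quartic} gives
\begin{equation}\label{eq_quartic2}
2\Phi(x,\tau,a,b)=\langle\tau,a\rangle\langle x,b\rangle+\langle x,a\rangle\langle\tau,b\rangle\qquad(\tau\in\hat T_x).
\end{equation}

For $P=(p_i)\in M$ consider the map
$$\delta_P:\Sym^3L^*\longrightarrow\Big\{(\ell_i)\in(L^*)^{16}:\sum\ell_i=0\Big\},\qquad F\mapsto(dF(p_i))_i .$$
It is well defined by \eqref{eq_sa}, and both spaces have dimension $120$. Put $\Delta(P)=\det\delta_P$. This is the determinant of the first partial derivatives of the cubic monomials at $p_1,\dots,p_{15}$. It vanishes exactly when some cubic is singular at all the $p_i$. Let $Y\subset M$ be the closure of the set of linear sections.

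\begin{theorem}\label{thm_div}
The set $Y$ is a hypersurface, and $\operatorname{div}\Delta=6Y$. On each component of $M$, it is the divisor of a quintic form in the $8\times8$ minors of $P$. It is smooth at every linear section.
\end{theorem}

\begin{cor}\label{cor_div}
A s.a.\ set in $\PP^7$ is a limit of linear sections of $G_\omega(3,6)$ if and only if some cubic is singular at all of its points.\hfill$\Box$
\end{cor}

Theorem \ref{thm_main}(c) follows. Its conditions are necessary by Proposition \ref{prop_kappa} and the Betti numbers of $X$. They are sufficient by Corollary \ref{cor_div} and Proposition \ref{prop_limit}.

To prove Theorem \ref{thm_div}, we first compute $\Delta$ near a linear section. The tangent space $T_PM$ consists of the tuples $\dot P=(\dot p_i)$ with $\sum p_i\dot p_i=0$ in $\Sym^2L$. If $P$ has a lifting $\varphi$, define a linear form on $T_PM$ by
$$\theta(\dot P)=\sum_i\langle\varphi p_i,\varphi\dot p_i\rangle .$$

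\begin{lemma}\label{lem_theta}
The form $\theta$ is nonzero, and the leading term of $\Delta$ at $P$ is a nonzero multiple of $\theta^6$.
\end{lemma}

\begin{proof}
Identify $L$ with $\varphi(L)$. For every skew-symmetric matrix $(a_{ij})$, the tuple $\dot p_i=\sum_j a_{ij}p_j$ is a tangent vector. On it, $\theta$ takes the value $\sum a_{ij}\langle p_i,p_j\rangle$. Since $\dim L>7$, the subspace $L$ is not isotropic. So $\theta\neq0$.

By Proposition \ref{prop_kappa}, $\delta_P$ has corank $6$. We construct elements of its kernel and of the dual of its cokernel. Let $L^\perp\subset V$ be the symplectic orthogonal of $L$. For $u\in L^\perp$, the cubic $F_u(x)=\Phi(u,x,x,x)$ on $L$ lies in the kernel by \eqref{eq_quartic}.

For $v\in V$, use transversality to write $v=v_i+\tau_i$ with $v_i\in L$ and $\tau_i\in\hat T_{p_i}$. Put $\lambda_v((\ell_i))=\sum\ell_i(v_i)$. If $F\in I_3$ is the restriction of $\tilde F\in(I_X)_3$, then
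$$\lambda_v(\delta_PF)=\sum\partial_v\tilde F(p_i)=0$$
by \eqref{eq_sa}. So $\lambda_v\circ\delta_P$ is a linear combination of the evaluations at the $p_i$. By Euler's formula, we can make it zero by adding suitable multiples of $p_i$ to the $v_i$.

Let $\dot\delta$ be the derivative of $\delta_P$ in a direction $\dot P\in T_PM$. Then
$$\lambda_v(\dot\delta F_u)=6\sum\Phi(u,p_i,\dot p_i,v_i)=6\sum\Phi(u,v,p_i,\dot p_i)-6\sum\Phi(p_i,\tau_i,u,\dot p_i).$$
The first sum on the right vanishes, because $\sum p_i\dot p_i=0$. In the second we apply \eqref{eq_quartic2}, with $\langle p_i,u\rangle=0$ and $\langle\tau_i,u\rangle=\langle v,u\rangle$. The result is
$$\lambda_v(\dot\delta F_u)=-3\,\langle v,u\rangle\,\theta(\dot P).$$
The pairing between $V/L$ and $L^\perp$ is perfect, and these spaces have dimension $6$. Let $v$ and $u$ run through dual bases. Then the $F_u$ form a basis of the kernel, and the $\lambda_v$ form a basis of the dual of the cokernel. The map from kernel to cokernel induced by $\dot\delta$ is $-3\theta(\dot P)$ times the identity matrix. The lemma follows.
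\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_div}]
Let $\mc U\subset\Hom(L,V)$ be the open set of injective maps whose image meets $X$ in $16$ reduced points. By \cite[Theorem 1.1]{Stu}, its complement is defined by the Hurwitz form of $X$. This form is irreducible, of degree $2\cdot16+2\cdot9-2=48$ in the Pl\"ucker coordinates, hence of degree $384$ on $\Hom(L,V)$. Consequently:
\begin{itemize}
\item[$(**)$] the degree of a homogeneous invertible function on $\mc U$ is divisible by $384$.
\end{itemize}

Let $\mc P\subset M\times\mc U$ be the variety of pairs $(P,\varphi)$ such that $\varphi$ is a lifting of $P$. Let $W$ be the group of signed permutations of the $p_i$. The map $\mc P\to\mc U$ is smooth and surjective, and its fibers are the orbits of $W$ and the scalars acting on $P$. So $\mc P$ is smooth of dimension $113$. By Theorem \ref{thm_unique}, the nonempty fibers of $\mc P\to M$ have dimension $22$. Since $\dim M=92$, the set $Y$ has pure codimension one. It is invariant under $GL(L)\times W$.

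By Lemma \ref{lem_theta}, $\Delta$ vanishes to order exactly $6$ at every linear section. Hence
$$\operatorname{div}\Delta=6Y+Y'$$
with $Y'$ effective. At a linear section, $Y$ is therefore smooth, with tangent space $\ker\theta$. It remains to show that $Y'=0$. We do this by computing the degree of $Y$.

\smallskip
{\it An upper bound.} The Picard group of the spinor variety $M_+/GL(L)$ is generated by a line bundle $\mc O(1)$ whose square is the Pl\"ucker bundle. The sections of $\mc O(2e)$ are the functions on $M_+$ of weight $\det^e$, that is, the forms of degree $e$ in the minors. The function $\Delta$ has degree $240$ in $P$ and is $SL(L)$-invariant, so it has weight $\det^{30}$. If $Y\cap M_+$ comes from a divisor in $|\mc O(d)|$, we conclude that
$$1\le d\le10.$$
By symmetry between $M_+$ and $M_-$, it suffices to prove that $d=10$.

\smallskip
{\it A congruence.} Up to a scalar, there is a unique function $Q_+$ on $M_+$ of weight $\det^d$ with divisor $2Y$. The group $W\cap SO(16)$ preserves $M_+$ and acts on $Q_+$ by a character. This group contains the perfect group $({\bf Z}/2)^{15}\rtimes A_{16}$ with index two, so the character has order at most two. Hence $Q_+^2$ extends to a $W$-invariant function $Q$ on $M$. It has divisor $4Y$, and $Q(aP)=a^{16d}Q(P)$ for $a\in\CC^*$.

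For $(P,\varphi)\in\mc P$, the leading term of $Q$ at $P$ is $\rho(P,\varphi)\,\theta^4$, with $\rho(P,\varphi)\ne0$. This defines an invertible, $W$-invariant regular function $\rho$ on $\mc P$. The form $\theta$ is quadratic in $\varphi$ and bilinear in $(P,\dot P)$. Therefore
$$\rho(aP,b\varphi)=a^{16d-8}\,b^{-8}\rho(P,\varphi).$$

We construct a second such function. Since $K_X=\mc O_X(-4)$, the cone $\hat X\setminus0$ has a nowhere vanishing $7$-form $\eta$, of weight $4$ under scaling. Fix a basis $e_1,\dots,e_8$ of $L$ and a volume form $\det$ on $V$. For $\varphi\in\mc U$ and $x=\varphi(p)\in\hat X\setminus0$, complete $x$ to a basis $x,\tau_1,\dots,\tau_6$ of $\hat T_x$ and put
$$J(p,\varphi)=\frac{\det(\varphi e_1,\dots,\varphi e_8,\tau_1,\dots,\tau_6)}{\eta_x(x,\tau_1,\dots,\tau_6)} .$$
This number is independent of the $\tau_j$, and it is nonzero by transversality. Scaling the $\tau_j$ together with $x$, we find
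$$J(ap,b\varphi)=b^8(ab)^{6-4}J(p,\varphi)=a^2b^{10}J(p,\varphi).$$

Let $y_1,\dots,y_6$ be linear equations of $\varphi(L)$, and let $q$ be a quadric on $V$. Contracting $q\,\eta/(y_1\cdots y_6)$ with the Euler field gives a meromorphic $6$-form on $X$. Its residue at $\varphi(p_i)$ is $q(\varphi p_i)/J(p_i,\varphi)$, up to a nonzero factor independent of $i$. The residue theorem \cite[Ch.~5, \S1]{GH} thus gives
$$\sum_i p_i^2/J(p_i,\varphi)=0 .$$
Since \eqref{eq_sa} is the only relation among the $p_i^2$, the number $J(p_i,\varphi)$ does not depend on $i$. It defines an invertible $W$-invariant function $J$ on $\mc P$.

The function $\rho J^{4-8d}$ is invariant under $W$ and under scaling of $P$. So it descends to an invertible function on $\mc U$, which is homogeneous of degree
$$-8+10(4-8d)=32-80d.$$
By $(**)$, this number is divisible by $384$. In other words $5d\equiv2\pmod{24}$, or $d\equiv10\pmod{24}$. Hence $d=10$.
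\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary \ref{cor_high}]
Write $\PP^N=\PP(L')$. The Betti numbers show that $Z$ is AG of codimension $n$, with $h$-vector $(1,n,n,1)$. A general section $\Gamma=Z\cap\PP(L)$ with $\dim L=n+1$ is a reduced AG set with the same Betti numbers, and $I_Z$ is an extension of $\Gamma$.

We claim that $\Gamma$ has a lifting. For $n=5$ this is Theorem \ref{thm_main}(a). For $n=7$ we must show that $c(\Gamma)>0$. The map $\kappa'$ is injective on $L$, because $\Gamma$ is not a cone. If $\kappa'(L')=\kappa'(L)$, then $L'=L\oplus\ker\kappa'$. By Lemma \ref{lem_ext}, $I_Z$ would then be the ideal of the cone over $\Gamma$ with vertex $\PP(\ker\kappa')$, which is excluded. Hence $\dim\Hom_S(I,R)_{-1}>8$, and \eqref{eq_count} gives $c(\Gamma)>0$. So Theorem \ref{thm_main}(c) applies.

By Theorem \ref{thm_unique}, $I_Z=\varphi'^*I_X$ for a linear map $\varphi':L'\to V$. This map is injective because $Z$ is not a cone.
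\end{proof}

\appendix
\section{Computations on the homogeneous varieties}

The minimal resolutions of the three varieties are as follows. An entry $b_{(a)}$ stands for $b$ generators of degree $a$.
$$
\begin{array}{c|cccccccc}
n&E_0&E_1&E_2&E_3&E_4&E_5&E_6&E_7\\ \hline
5&1&10_{(2)}&16_{(3)}&16_{(5)}&10_{(6)}&1_{(8)}\\
6&1&15_{(2)}&35_{(3)}&21_{(4)}+21_{(5)}&35_{(6)}&15_{(7)}&1_{(9)}\\
7&1&21_{(2)}&64_{(3)}&70_{(4)}&70_{(6)}&64_{(7)}&21_{(8)}&1_{(10)}
\end{array}
$$
The first two rows are in \cite{Pe}. The third is the resolution of a general canonical curve of genus $9$ \cite{Vo}, which is a linear section of $X$.

\begin{lemma}\label{lem_coh}
Let $N$ be the normal bundle of $X$, for $n=5,6,7$. Then:
\begin{enumerate}
\item[(a)] the map $(I_X)_3\to H^0(N^*(3))$ is surjective;
\item[(b)] $H^j(N^*(3-j))=0$ for $1\le j\le m-1$;
\item[(c)] $h^m(N^*(3-m))\le\dim V$.
\end{enumerate}
\end{lemma}

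\begin{proof}
We use Bott's theorem \cite{Bo}. Let $\varpi$ be the fundamental weight defining $X$, $\alpha$ the corresponding simple root, and $\beta$ the highest root. The variety $X$ is Hermitian symmetric. So $\Omega_X(k)$ and $T_X(k)$ are irreducible homogeneous bundles, with highest weights $k\varpi-\alpha$ and $k\varpi+\beta$. In all three cases $\beta(\alpha^\vee)=0$. The weights of $\Omega_X(1)$ and $T_X(-1)$ therefore take the value $-1$ on $\alpha^\vee$, and these two bundles have no cohomology. There are exact sequences
$$0\to\mc O(-1)\to\hat T\to T_X(-1)\to0,\qquad 0\to\hat T\to V\otimes\mc O\to N(-1)\to0 .$$
Line bundles on $X$ have no intermediate cohomology.

(c) The first sequence gives $H^1(\hat T)=0$. The second then gives $h^0(N(-1))\le\dim V$. Apply Serre duality.

(b) Dualize the two sequences. For $2\le j\le m-1$, they show that it suffices to have $H^{j-1}(\Omega_X(3-j))=0$. For $j=2$ this was shown above. For $j=3$ it says that $h^{1,2}(X)=0$. For $j\geq4$ it is Nakano's vanishing theorem.

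For $j=1$, the group $H^1(N^*(2))$ is the cokernel of $V^*\otimes V^*\to H^0(\hat T^*(1))$. The target is an extension of $H^0(\mc O(2))$ by $H^0(\Omega_X(2))$. The symmetric tensors map onto the quotient. The skew tensors map to $H^0(\Omega_X(2))$ by $y\wedge z\mapsto y\,dz-z\,dy$. This map is nonzero and its target is irreducible, so it is onto.

(a) For $n=5,6$ the bundle $N^*$ is irreducible, so the map is a nonzero map to an irreducible module; this is \cite[2.9--2.14]{Wa}. For $n=7$, the symplectic form gives $N^*(1)\cong\hat T$. Hence
$$h^0(N^*(3))=h^0(\mc O(1))+h^0(T_X(1))=14+216=230.$$
Also $\dim(I_X)_3=560-330=230$. The map is injective, because a cubic singular along $X$ contains all secant lines, and these fill $\PP(V)$.
\end{proof}

\begin{lemma}\label{lem_rep}
Let $n=2r+1$ be $5$ or $7$, and let $\g g$ be the Lie algebra of $G$.
\begin{enumerate}
\item[(a)] $\partial_{r+1}(v)\ne0$ for every nonzero $v\in V$.
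\item[(b)] The $G$-modules $B_1$, $B_r$ and $B_{r+1}$ are irreducible.
\item[(c)] If $\g h\supset\g g$ is a simple Lie algebra and the actions of $\g g$ on $B_1$ and $B_r$ extend to $\g h$, then $\g h=\g g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimensions of irreducible representations used below can be read from \cite{MP}.

(a) If $\partial_{r+1}$ had a zero in $\PP(V)$, it would vanish on the unique closed orbit $X$. At $x\in\hat X\setminus0$ the homology of $(B_\bullet,\partial(x))$ is $\wedge^\bullet N_x^*$. So
$$\rk\partial_i(x)+\rk\partial_{i+1}(x)=\dim B_i-\binom ni,\qquad\partial_1(x)=0.$$
The ranks of $\partial_2(x),\dots,\partial_{r+1}(x)$ are therefore $5,1$ for $n=5$, and $14,29,6$ for $n=7$.

(b) By Gorenstein duality $B_{r+1}\cong B_r^*$. For $n=5$, a generator of the center of $Spin(10)$ acts on $B_1$ by $-1$, and on $B_2$ by a scalar of order four. The irreducible modules of dimension at most $16$ are the trivial, vector and half-spin modules. So $B_1$ is the vector module and $B_2$ is a half-spin module.

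For $n=7$, let $x\in V$ be a vector of highest weight $\chi=\epsilon_1+\epsilon_2+\epsilon_3$. The weights of $\hat T_x$ are $\chi-\nu$, where $\nu$ runs through $0$, $2\epsilon_i$ and $\epsilon_i+\epsilon_j$. Since $N^*\cong\hat T(-1)$, the weights of $N^*_x$ are $2\chi-\nu$. As a module for the torus, $(\wedge^iN^*)(a_i)_x$ is a subquotient of $B_i$. So $B_1$ has the weight $-2\epsilon_1$, and $B_3$ has the weight
$$6\chi-4\chi-\big(0+2\epsilon_3+(\epsilon_2+\epsilon_3)\big)=2\epsilon_1+\epsilon_2-\epsilon_3 .$$
The irreducible modules of dimension less than $70$ have highest weights
$$0,\ \ \epsilon_1,\ \ \epsilon_1+\epsilon_2,\ \ \chi,\ \ 2\epsilon_1,\ \ 3\epsilon_1,\ \ 2\epsilon_1+\epsilon_2,$$
and dimensions $1,6,14,14,21,56,64$. None of the first four has the weight $-2\epsilon_1$, and none of the seven has the weight $2\epsilon_1+\epsilon_2-\epsilon_3$. So $B_1$ and $B_3$ are irreducible.

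(c) The simple Lie algebras of rank at least $5$ with an irreducible module of dimension $10$ are $\g{so}_{10}$, $\g{sp}_{10}$ and $\g{sl}_{10}$. Only the first has one of dimension $16$.

Those of rank at least $3$ with an irreducible module of dimension $21$ are $\g{sp}_6$, $\g{so}_7$, $\g{sl}_6$, $\g{sl}_7$, $\g{so}_{21}$ and $\g{sl}_{21}$. Only $\g{sp}_6$ and $\g{sl}_6$ have one of dimension $70$. For $\g{sl}_6$ it is the Schur module $S_{2,1}\CC^6$ or its dual. Contraction with the symplectic form shows that this module is reducible under $\g{sp}_6$, so it is not $B_3$.
\end{proof}

\end{document}
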